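\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\large De Sitter Brane New World without symmetry:\\
sharp bounds on the size and the action}

\bigskip
{\bf abstract}
\end{center}

The creation of a brane in a 5d bulk with positive cosmological constant is
studied with no assumption on isometries or topology. The tension has the value
fixed in the dS/CFT version of Brane New World. We prove that the round
de Sitter brane has strictly the largest volume and the largest no-boundary
weight among all smooth $Z_2$-symmetric classical instantons. Quantum matter
obeying a positivity condition always shrinks the brane, and no such instanton
exists if the integrated anomaly is too large. The main step is a sharp
geometric inequality: the boundary of a compact five-manifold with
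${\rm Ric}\geq4$ and principal curvatures $\geq1$ has volume at most $2\pi^2/3$.

\section{Introduction}

Holography suggests that an inflating universe may appear as the boundary of a
compact five-dimensional space. For an AdS bulk the relevant instanton was found
in \cite{GS}, and Brane New World \cite{HHR,NOZ} adds the conformal anomaly of
the brane fields to it. Motivated by dS/CFT correspondence \cite{Str},
refs.~\cite{NO,Od} carried this construction over to a de Sitter bulk of radius
$l$, with the tension fixed by holographic renormalization. They found a
classical brane ${\rm S}_4$ of radius $l/\sqrt2$. They also showed that ordinary
quantum matter reduces this radius, and that a large anomaly removes the solution.

These conclusions were obtained within an $O(5)$-symmetric ansatz. The path
integral also contains other shapes and topologies, and it is not clear whether
the round brane dominates them. Without a brane the question is settled by
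Bishop's volume theorem. That theorem cannot be applied on the brane, because
the bulk Weyl tensor enters the Gauss equation and has no definite sign.

What is needed is a bound on the volume of a convex boundary in terms of the
bulk Ricci curvature alone. Wang \cite{Wang} conjectured sharp bounds of this
kind, modelled on the flat ball and on the hemisphere. He proved them under
sectional curvature assumptions, and proved the flat one in dimension three.
For spherical caps, Hang and Wang \cite{HW} obtained the sharp bound in
dimension two, and rigidity in every dimension when the boundary metric is
prescribed. Recent work gives compactness \cite{YZ}, and also counterexamples
to the eigenvalue and uniqueness statements from which such bounds were expected
to follow \cite{counter}. To our knowledge, no sharp bound under Ricci and
convexity assumptions alone has been published in dimension above three.

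In the present paper we prove the sharp bound for the five-dimensional model of
\cite{NO,Od}. The result is (\ref{A}) and (\ref{B}), and its consequences are
listed at the end of Section 2. We integrate an inequality between the length of
a chord and its two angles over all chords. This idea goes back to Croke
\cite{Croke}, and Kloeckner and Kuperberg \cite{KK} developed it as a linear
programming method for isoperimetric problems; see also \cite{CGW}. Here it is
combined with a boundary identity from which the sectional curvature drops out.
The necessary weight functions are constructed in Section 3.

\section{Classical and quantum braneworlds without symmetry}

Let $M$ be a smooth compact connected Riemannian five-manifold with nonempty
boundary $\Sigma$. The braneworld consists of two copies of $M$ glued along
$\Sigma$. We write $h_{\mu\nu}$ for the induced metric, $K_{\mu\nu}$ for the
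extrinsic curvature with respect to the outward normal $n$, and $|M|$,
$|\Sigma|$ for the volumes. The action of \cite{NO,Od} is
\be
S=\frac1{8\pi G}\int_M\Big(R_{(5)}-\frac{12}{l^2}\Big)
+\frac1{4\pi G}\int_\Sigma\Big(K-\frac3l\Big)+{\cal W}\ ,
\ee
where ${\cal W}$ is induced by the brane fields. With this sign an instanton has
the no-boundary weight $e^S$. The field equations are
\be\label{eom}
{\rm Ric}=\frac4{l^2}\,g\ ,\qquad
K_{\mu\nu}=\frac{h_{\mu\nu}}l+4\pi G\Big(T_{\mu\nu}-\frac T3h_{\mu\nu}\Big)\ .
\ee
For conformal fields $T=b(F+\frac23\Box R)+b'{\cal G}+b''\Box R$, where $F$ is
the square of the Weyl tensor and ${\cal G}$ is the Gauss--Bonnet density. Hence
\be\label{beta}
\int_\Sigma\Big(K-\frac4l\Big)=\frac{32\pi^2l^3}3\,\beta\ ,\qquad
\beta\equiv\frac{\pi G}{l^3}\Big(-4b'\chi(\Sigma)-\frac b{8\pi^2}\int_\Sigma F\Big)\ .
\ee
On a conformally flat sphere $\beta=-8\pi Gb'/l^3$.

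If $M$ is a cap of angular radius $\theta$ in ${\rm S}_5$, then (\ref{eom})
becomes the equation of \cite{NO,Od}, namely
$\beta=\sin^3\theta\,(\cos\theta-\sin\theta)$. Its classical solution is
$\theta=\pi/4$, which we call the classical cap. It has $|\Sigma|=2\pi^2l^4/3$.
The right-hand side is largest at $\tan\theta=\sqrt7-2$, so for $\beta>0$ a
symmetric solution exists exactly when
\be\label{round}
\beta\leq\frac{7\sqrt7-17}{32}\simeq0.0475\ .
\ee
This corrects the value $\simeq0.36$ that follows from the formula for $F_m$ in
\cite{NO,Od}.

From now on we assume only
\be\label{hyp}
{\rm Ric}\geq\frac4{l^2}\,g\ ,\qquad K_{\mu\nu}\geq\frac{h_{\mu\nu}}l\ .
\ee
Every classical instanton satisfies (\ref{hyp}). With brane matter it amounts to
the Euclidean energy condition $T_{\mu\nu}-\frac13Th_{\mu\nu}\geq0$, which holds
strictly on the symmetric solutions with $b'<0$. We shall prove that (\ref{hyp})
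implies
\begin{align}
|\Sigma|+\frac l{20}\int_\Sigma\Big(K-\frac4l\Big)&\leq\frac{2\pi^2}3\,l^4\ ,\label{A}\\
\int_\Sigma\Big(K-\frac4l\Big)&\leq4\pi^2l^3\ ,\label{B}
\end{align}
and that $|\Sigma|=2\pi^2l^4/3$ only for the classical cap. In the proof $l=1$.

Since $\Sigma$ is strictly convex, two distinct points $p,p'\in\Sigma$ are joined
by a minimizing geodesic whose interior avoids $\Sigma$ (see \cite{BCGS}). We
call it a chord. It meets $\Sigma$ transversally, because a tangent geodesic
leaves $M$ at once. Let $r\leq\pi$ be its length, and let $a,c\in(0,1]$ be the
cosines of its angles with the normal lines at $p$ and $p'$. Along a short chord
the distance to $\Sigma$ has second derivative $\leq-\frac12$, so that
$a,c\geq r/4$. By compactness $a,c\geq{\rm const}\cdot r$ for all chords.

Fix $p$ and regard $r$ as a function of $p'\in\Sigma$. Where $r$ is
differentiable, its gradient determines the final velocity of the chord. Thus
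the chord is unique for almost every $p'$. The map from the initial direction at
$p$ to the endpoint has Jacobian $J/c$, and Bishop's comparison gives
$J\leq\sin^4r$. For any continuous $f\geq0$ the area formula yields
\be\label{I}
\int_\Sigma\frac{c\,f(a)}{\sin^4r}\,dp'\leq I_f\equiv2\pi^2\int_0^1f(a)(1-a^2)\,da\ .
\ee

A second inequality comes from integration by parts on $\Sigma$. Suppose first
that the bulk distance $r$ from $p$ is smooth near $p'$, and let
$X=\nabla r-cn$ be its tangential gradient. Since $\nabla^2r(\nabla r,\cdot)=0$,
\[
{\rm div}_\Sigma X=\Delta r-\nabla^2r(n,n)-cK\ ,\qquad
X(c)=-c\,\nabla^2r(n,n)+K(X,X)\ .
\]
The component $\nabla^2r(n,n)$ is not controlled by the Ricci tensor, but it
cancels in the divergence of $X/c$. Using $\Delta r\leq4\cot r$ and
$|X|^2=1-c^2$, we get
\be\label{div}
{\rm div}_\Sigma\frac Xc=\frac{\Delta r}c-K-\frac{K(X,X)}{c^2}
\leq\frac{4\cot r}c-K-\frac{1-c^2}{c^2}\ .
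\ee

The cut locus does not spoil this inequality. Move the base point a distance
$\delta$ along the chord. The length of the nearby geodesics from the new point,
plus $\delta$, is a smooth function touching $r$ from above at $p'$. It obeys
(\ref{div}) with $\cot(r-\delta)$ in place of $\cot r$. Taking $r-\delta$ small
and fixed shows that $r$ is locally semiconcave on $\Sigma\setminus\{p\}$. The
operator
${\rm div}_\Sigma(\nabla_\Sigma r/\sqrt{1-|\nabla_\Sigma r|^2})$ is elliptic, so
taking $\delta\to0$ proves (\ref{div}), and $r<\pi$, wherever $r$ is twice
differentiable. This is almost everywhere. If we mollify $r$ in a chart, the
operator stays bounded above and converges almost everywhere. By Fatou's lemma
the inequality (\ref{div}) holds in the sense of distributions away from $p$.

Let $w(r)>0$ be locally Lipschitz on $(0,\pi]$, with $w=O(r^{-1})$ and
$w_r=O(r^{-2})$ at zero. Multiply (\ref{div}) by $w$, cut off a ball of radius
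$\delta$ around $p$, and integrate. The error from the cutoff is $O(\delta)$, so
\be\label{II}
\int_\Sigma\big[\Gamma(r,c)+w(r)(K-4)\big]dp'\leq0\ ,
\ee
where
\[
\Gamma(r,c)\equiv w\Big(3+\frac1{c^2}-\frac{4\cot r}c\Big)-w_r\Big(\frac1c-c\Big)\ .
\]
Near $p$ one has $\Gamma=O(r^{-3})$, which is integrable.

In Section 3 we construct $f>0$ and $w\geq\frac1{20}$ such that
\be\label{key}
\frac{c\,f(a)+a\,f(c)}{\sin^4r}+\Gamma(r,a)+\Gamma(r,c)\geq2
\qquad(0<r<\pi,\ \ 0<a,c\leq1)\ ,
\ee
with equality when $a=c=\tan(r/2)$. Integrate (\ref{key}) over
$\Sigma\times\Sigma$, and use (\ref{I}) and (\ref{II}) at both ends of the
chord. After division by $2|\Sigma|$ one finds
\[
|\Sigma|+\frac1{20}\int_\Sigma(K-4)\leq I_f\ .
\]
On the classical cap every chord has $a=c=\tan(r/2)$, and (\ref{I}), (\ref{II})
are equalities. Therefore $I_f=2\pi^2/3$, which proves (\ref{A}).

Suppose that $|\Sigma|=2\pi^2/3$. Then $K_{\mu\nu}=h_{\mu\nu}$, and (\ref{I}) is
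an equality for almost every $p$. As $f>0$, almost every inward direction gives
a chord with $J=\sin^4r$. By the equality case of Bishop's comparison and
continuity, all sectional curvatures of $M$ equal $1$ along $\Sigma$. The Gauss
equation then gives $\Sigma$ constant curvature $2$. It is connected by
Frankel's second variation argument \cite{Fr}, and its volume shows that it is
the round sphere. Hang and Wang \cite{HW} proved that a compact manifold with
${\rm Ric}\geq4$ is isometric to a domain in the open hemisphere of ${\rm S}_5$
if it has the same boundary metric and at least the same extrinsic curvature.
Hence $M$ is the classical cap.

To obtain (\ref{B}), take instead $f=3$ and $w=\max(1,\frac34x)$ with $x=\cot r$.
We claim that $3c(1+x^2)^2+\Gamma\geq0$. This is evident for $x\leq0$. Put
$\phi(z)=4z^3-3z+1=(2z-1)^2(z+1)$. For $0<x\leq\frac43$ one has
$3(1+x^2)^2\geq\frac{256}{27}x^3$, so the expression is at least
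$\phi(\frac43xc)/c^2$. For $x>\frac43$ it is at least $\frac34x\,\phi(xc)/c^2$.
Since $w\geq1$, inequalities (\ref{I}) and (\ref{II}) give
$\int_\Sigma(K-4)\leq I_f=4\pi^2$.

Finally we restore $l$. The Heintze--Karcher inequality \cite{HK} under
(\ref{hyp}) reads
\be\label{vol}
|M|\leq l|\Sigma|\int_0^{\pi/4}(\cos s-\sin s)^4ds=\Big(\frac{3\pi}8-1\Big)l|\Sigma|\ .
\ee
A classical instanton has $S=(4|M|/l^2+|\Sigma|/l)/4\pi G$. Together with
(\ref{beta}), (\ref{A}) and (\ref{B}), this gives the following results.
\begin{enumerate}
\item Every classical instanton, of any topology, satisfies
\be
|\Sigma|\leq\frac{2\pi^2l^4}3\ ,\qquad S\leq\frac{\pi(\pi-2)\,l^3}{4G}\ .
\ee
Equality in either bound holds only for the round de Sitter brane of radius
$l/\sqrt2$. It is therefore the unique dominant real instanton.
\item Every quantum instanton obeying the energy condition satisfies
\be
|\Sigma|\leq\Big(1-\frac45\beta\Big)\frac{2\pi^2l^4}3\ ,
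\ee
and $\beta>0$ unless $T_{\mu\nu}\equiv0$. By (\ref{vol}) the bulk volume is
reduced at least by the same factor.
\item There is no such instanton with $\beta>\frac38$. For ${\cal N}=4$ $SU(N)$
theory on a conformally flat sphere, this excludes $N^2-1>3\pi l^3/G$ for every
bulk filling.
\end{enumerate}

\section{The weight functions}

We now prove (\ref{key}). With $u=w\sin^4r$, define
\[
E(r,c)\equiv(\Gamma-1)\sin^4r
=u\Big(3+\frac1{c^2}-4c\cot r\Big)-u_r\Big(\frac1c-c\Big)-\sin^4r\ .
\]
Consider first $r\leq\pi/2$. Put $t=\tan(r/2)$ and $D=1+t^2$, and let a prime
denote $d/dt$. Equality in (\ref{key}) at $a=c=t$ requires $tf(t)=-E(r,t)$, and
also $\partial_rE=0$ at $c=t$. The second condition is
\be\label{ode}
-(1-t^2)u_{rr}+\frac{1+t^2+2t^4}t\,u_r+D^2u=2(1-t^2)\sin^4r\ .
\ee
Write $u=16t^3V/D^4$ and $u_r=8t^2Y/D^4$, so that $w=V/t$. Then
\be\label{sys}
\begin{aligned}
tDV'&=Y-(3-5t^2)V\ ,\\
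(1-t^4)Y'&=2t(5-t^2)Y+4tD^2V-8t^2(1-t^2)\ .
\end{aligned}
\ee
In terms of $\psi=V/D^4$ this is
\be\label{SL}
-\frac{\big(t^4(1-t^4)^2\psi'\big)'}{t^4(1-t^4)}+4(1+7t^2)\psi=\frac{8t(1-t^2)}{D^5}\ .
\ee

The Frobenius exponents are $0,-3$ at $t=0$ and $0,-1$ at $t=1$. Each endpoint
therefore has a one-parameter family of analytic solutions. A homogeneous
solution regular at both ends vanishes, as one sees by integrating against
$t^4(1-t^4)\psi$. Hence (\ref{SL}) has exactly one solution analytic on $[0,1]$,
and we choose it. The function $f$ is then
\[
f=\frac8{D^4}\big[(1-t^2)Y+2t^3-2(1+t^2+2t^4)V\big]\ .
\]
Put $v=V(1)$ and $H=8tV-t^2-DV'$. From (\ref{sys}),
\be\label{fH}
f(1)=1-4v\ ,\qquad f'=\frac{16H}{D^4}\ ,\qquad Y=3DV-tH-t^3\ .
\ee

\medskip\noindent{\it Bounds on the solution.} We show that on $[0,1]$
\be\label{bounds}
\frac t{5D}\leq V\leq\frac2{15}\ ,\qquad H\leq\frac t{16}\ ,\qquad Y\geq-2tV\ .
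\ee

The operator in (\ref{SL}) maps $(V-t/5D)/D^4$ to
\[
\frac{2(1-t^2)(2-13t^2+25t^4)}{5tD^6}\geq0\ .
\]
Integrating against the negative part of this function, with weight
$t^4(1-t^4)$, gives $V\geq t/5D$.

Next put $\eta=H-t/16$ and
\[
V_*=\frac{2t+2t^3+4t^5+(3t^4+10t^2-5)/16}{4D(1+7t^2)}\ .
\]
The system (\ref{sys}) takes the form
\begin{align}
(1-t^4)\eta'+\frac{4-10t^2-2t^4}t\,\eta&=4D(1+7t^2)(V_*-V)\ ,\label{e1}\\
D^5\Big(\frac{V-V_*}{D^4}\Big)'&=-\eta-\frac{P_1}{16D(1+7t^2)^2}\ ,\label{e2}
\end{align}
where
\[
P_1=8+36t-88t^2+103t^3-296t^4-106t^5+760t^6+7t^7\ .
\]
Since $36t+103t^3\geq121t^2$ and $2t^5\leq t^4+t^6$, we have
\[
P_1\geq700t^2\big(t^2-\tfrac14\big)^2+7t^6-11t^2+8>0\ .
\]
Note that $\eta(0)=0$. Suppose that $\eta>0$ on a maximal interval with ends
$t_1<t_2$. Then (\ref{e1}) gives $V\leq V_*$ at $t_1$ and $V\geq V_*$ at $t_2$,
including the cases $t_1=0$ and $t_2=1$. This contradicts (\ref{e2}). Hence
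$H\leq t/16$.

At $t=1$, eq.~(\ref{e1}) gives $v=(1+H(1))/8\leq\frac{17}{128}<\frac2{15}$.
Wherever $V\geq\frac2{15}$ one has $DV'\geq\frac{16}{15}t-t^2-\frac t{16}\geq0$.
So $V$ cannot reach $\frac2{15}$.

Lastly, (\ref{ode}) gives $u_r+u=0$ at $t=1$. We have
\[
1+t^2+2t^4-tD^2=(1-t)(1+t^2-t^3+t^4)\geq0\ ,
\]
so (\ref{ode}) also shows that $u_r+u$ decreases wherever it is negative. Thus
$u_r+u\geq0$, which is the last bound in (\ref{bounds}).

Since $\int_0^1t\,dt/D^4=\frac7{48}$, these bounds imply
\be\label{cons}
\begin{gathered}
\frac1{10}\leq v\leq\frac2{15}\ ,\qquad f'\leq\frac t{D^4}\leq\frac29\ ,\\
f\geq\frac{41}{48}-4v\geq\frac{12}5v\ ,\qquad
Y\geq t\Big(\frac35-\frac t{16}-t^2\Big)\ .
\end{gathered}
\ee

\medskip\noindent{\it The derivative of $E$.}
Let $\Phi(t,c)=cf(c)+E(r,c)$, so that $\Phi(c,c)=0$. The expression
$c^2\partial_rE$ is a cubic in $c$ which vanishes at $c=t$. Hence
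\be\label{N}
\partial_t\Phi=(t-c)N(t,c)\ ,\qquad N=\frac{32\,t\,Q(t,c)}{D^5c^2}\ ,
\ee
with $Q$ quadratic in $c$. At $c=0,\pm1$ the term with $u_{rr}$ is absent.
Interpolation through these three values gives
\be\label{Q}
Q=c^2q+(1-c)B\ ,
\ee
where, with $e=1-2t-t^2$,
\begin{align}
(1-t)q&=eY-D^2V+2t^2(1-t^2)\ ,\label{q}\\
B&=\frac Y2\Big(1-c\,\frac{t(1-t)}{1+t}\Big)
+c\Big(\frac q2+\frac{D^2V}{2(1+t)}+t^2(1-t)\Big)\ .\nonumber
\end{align}
The function $q$ is analytic on $[0,1]$, because $Y(1)=-2v$. We claim that
\be\label{qb}
q\geq\frac{2t}5\ .
\ee

For $t\leq\sqrt2-1$ one has $e\geq0$. Then (\ref{fH}) and $H\leq t/16$ give
\[
(1-t)\Big(q-\frac{2t}5\Big)\geq2D(1-3t-2t^2)V
+t^2\Big(\frac{31}{16}-\frac{7t}8+\frac{t^2}{16}+t^3\Big)-\frac25t(1-t)\ .
\]
If $1-3t-2t^2\geq0$, we use $DV\geq t/5$, and the right side is at least
$t^2(\frac{91}{80}-\frac{67}{40}t)\geq0$. Otherwise we use $V\leq\frac2{15}$,
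and it is at least $P_2/240$, where
\[
P_2=64-288t+497t^2-402t^3-113t^4+240t^5\ .
\]
On $[0,\frac5{12}]$ one has
\[
P_2'=(-288+994t-1206t^2)+t^3(1200t-452)<-83+4\ ,
\]
and $P_2(\frac5{12})>0.8$. This proves (\ref{qb}) for $t\leq\sqrt2-1$.

For $t>\sqrt2-1$ we differentiate (\ref{q}) with the help of (\ref{sys}):
\be\label{qode}
\begin{aligned}
t(1-t^4)q'={}&(-3+t+9t^2+9t^3-4t^4)\,q\\
&-(-2+6t+10t^2+22t^3+4t^4)\,Y\\
&+2t^2(1+t)(5-4t-2t^2-4t^3+t^4)\ .
\end{aligned}
\ee
At $t=1$ this gives $q=(4-20v)/3\geq\frac49>\frac25$. Suppose that $q=2t/5$ at a
point of $(\sqrt2-1,1)$. There (\ref{q}) implies
\[
|e|\,Y\geq2t^2(1-t^2)-\tfrac2{15}D^2-\tfrac25t(1-t)\ .
\]
The coefficient of $Y$ in (\ref{qode}) is negative, so at this point
\[
|e|\,t(1-t^4)\big(q'-\tfrac25\big)\leq-\tfrac2{15}P_3\ ,
\]
where
\[
P_3=2-12t+42t^2-58t^3-103t^4+229t^5+120t^6-148t^7-49t^8-15t^9\ .
\]
With $z=t-0.4$ one has the exact identity
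\begin{align*}
P_3={}&0.129152-0.8973824\,z+z^2\big(9.449344-22.14464t+92.7184t^2\\
&+239.496t^3-25.76t^4-194.4t^5-61t^6-15t^7\big)\ .
\end{align*}
On $[0,1]$ the bracket exceeds $9.4-22.2t+36t^2>5$. Hence
$P_3>0.129-0.9|z|+5z^2>0$. So $q-2t/5$ can cross zero only downwards on this
interval. Since it is positive at $t=1$, (\ref{qb}) follows.

\medskip\noindent{\it Chords with $r\leq\pi/2$.}
For $t\leq\frac12$ we have $Y\geq3t/10$ and $DV\geq t/5$. The factor multiplying
$Y/2$ in $B$ is at least $D/(1+t)\geq\frac45$. Therefore $B\geq2ct/5$, and
\be\label{Q1}
Q\geq\frac25\,tc\qquad(t\leq\tfrac12)\ .
\ee
For $t\geq\frac12$ put $\kappa=t/5+t^2V+t^2(1-t)$. Since $D^2\geq4t^2$,
\[
B\geq c\kappa+\min(0,Y/2)\geq c\kappa-tV\ .
\]
If $c\geq\frac25$, the bound $V\leq\frac2{15}$ gives
$B\geq t(1-t)(\frac25t-\frac4{75})\geq0$. Whenever $B\geq0$ we have
\be\label{Q2}
Q\geq\frac25\,tc^2\qquad(t\geq\tfrac12)\ .
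\ee

Call $(t,c)$ exceptional if $t\geq\frac12$ and $B<0$. At such a point
$c<\frac25$ and $-Y/2>c\kappa$. By (\ref{cons}), $t>0.74$, and so
$\sin^4r>\frac56$. Moreover $w\geq1/5D$, $\kappa\geq\frac3{10}t^2$, and
\[
3+\frac1{c^2}-4c\cot r\geq\frac{37}4-\frac{4(1-t^2)}{5t}\geq\frac{37}8D\ .
\]
It follows that
\[
\Gamma=w\Big(3+\frac1{c^2}-4c\cot r\Big)-\frac{Y(1-c^2)}{2t^2c}
\geq\frac{37}{40}+\frac{21}{25}\cdot\frac3{10}=1.177\ .
\]
Hence $\Phi\geq E>\frac7{48}$ at every exceptional point.

Now introduce
\[
m(t)=\frac t{D^4}+\frac8{75}\,t(1-t^2)\geq f'(t)\ .
\]
This function is concave, since
\[
\Big(\frac t{D^4}\Big)''=\frac{8t(7t^2-3)}{D^6}\leq16\Big(\frac7{12}\Big)^6t\leq\frac{16}{25}\,t\ .
\]
We also have $(1-t^2)D^4\leq\frac25(\frac85)^4$ and $D\leq\frac54\max(1,2t)$.
Therefore
\[
m\leq\frac{32}{25}\,\frac t{D^4}\leq\frac{8t}{5D^5}\max(1,2t)\ .
\]
At a point which is not exceptional, (\ref{N}), (\ref{Q1}) and (\ref{Q2}) thus
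give $N\geq4m\min(1,2t/c)$. This implies $|t-c|N\geq4m\min(|t-c|,t)$.

Integrate (\ref{N}) from $c$ to $t$. If exceptional points occur on the way, they
lie to the right of $c$. Then $\Phi\geq\frac7{48}$ at their supremum, and $\Phi$
increases afterwards. In all cases
\be\label{Phi}
\Phi(t,c)\geq\min\Big\{\frac7{48}\,,\ 4\Big|\int_c^tm(s)\min(|s-c|,s)\,ds\Big|\Big\}\ .
\ee

For $a\leq c$, inequality (\ref{key}) is equivalent to
\be\label{key2}
\Phi(t,a)+\Phi(t,c)\geq(c-a)\big(f(c)-f(a)\big)\ .
\ee
The right side is at most $\frac7{48}$ and both terms on the left are
nonnegative. So we may assume that both are below $\frac7{48}$. Every
$s\in[a,c]$ lies between $t$ and one of $a,c$. Then (\ref{Phi}) gives
\[
\Phi(t,a)+\Phi(t,c)\geq4\int_a^cm(s)\min(s-a,c-s)\,ds\geq(c-a)\int_a^cm(s)\,ds\ .
\]
The last step is Chebyshev's inequality: both the kernel and the symmetrization
of the concave function $m$ about the midpoint are nonincreasing away from that
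point. Since $m\geq f'$, this proves (\ref{key2}).

\medskip\noindent{\it Chords with $r>\pi/2$.}
Put $x=-\cot r$ and $y=1/c$. We continue $w$ by
\[
w=v\,\omega(x)\ ,\qquad\omega=\tfrac12\big(1+(1-x)_+^2\big)\ ,
\]
where $(\cdot)_+$ is the positive part. This matches $w=v$ and $w_r=-v$ at
$r=\pi/2$, and $w\geq\frac1{20}$ everywhere. Define
\[
j(c)=(1-c)\int_c^1\frac{t\,dt}{D^4}\ ,\qquad\gamma(c)=cf(c)-j(c)\ .
\]
The bound on $f'$ gives $cf(a)+af(c)\geq\gamma(a)+\gamma(c)$. Also
$\sin^{-4}r=1+2x^2+x^4$ and $f\geq\frac{12}5v$. It is therefore enough to prove
\be\label{far}
\gamma(c)+v\Lambda(x,y)\geq1\ ,
\ee
where
\[
\Lambda=\omega\,(3+y^2+4xy)+(1-x)_+(1+x^2)\Big(y-\frac1y\Big)+\frac{12(2x^2+x^4)}{5y}\ .
\]
For $x\geq1$ the function $\Lambda$ increases with $x$, so let $x\leq1$.

Suppose first that $c\geq\frac12$, and put $s=1-c$. By (\ref{Q2}),
\[
\gamma(c)+v\Lambda(0,y)-1=\Phi(1,c)-j(c)
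\geq\frac{64}5\int_c^1\frac{(t-c)t^2}{D^5}\,dt-j(c)\ .
\]
The right side and its first derivative vanish at $c=1$. Its second derivative is
\[
\frac{5c^3+\frac{29}5c^2-3c+1}{(1+c^2)^5}\geq\frac15\ ,
\]
because on $[\frac12,1]$ the numerator is at least $\frac{32}5c^3$ and the
denominator is at most $32c^3$. Hence
\be\label{slack}
\gamma(c)+v\Lambda(0,y)\geq1+\frac{s^2}{10}\ .
\ee
On the other hand,
\[
\Lambda(x,y)-\Lambda(0,y)=-xs^3y^2+x^2\Big(\frac{(3-y)^2}2-3+\frac{19}5c\Big)
+x^3(y+c)+\frac{12}5x^4c\ .
\]
Here $sy^2\leq2$ and $y+c\geq8s^2$. The coefficient of $x^2$ is at least
$-\frac52+\frac{19}5c\geq-\frac{12}5s^2$. Thus
\be\label{loss}
\Lambda(x,y)-\Lambda(0,y)\geq s^2\Big(8x^3-\frac{12}5x^2-2x\Big)\geq-\frac34s^2\ .
\ee
Since $v\leq\frac2{15}$, (\ref{slack}) and (\ref{loss}) give (\ref{far}).

Now let $c\leq\frac12$. By (\ref{cons}), $\gamma(c)\geq(1-4v)c-\frac29(1-c)$ and
$v\geq\frac1{10}$. So (\ref{far}) follows from
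\[
\Lambda\geq\frac{110}9-\frac{74}{9y}\ .
\]
At $y=2$ this holds by (\ref{loss}), as
$\frac{17}2-\frac3{16}>\frac{73}9$. For $y\geq2$ it persists, because
\[
\partial_y\Lambda\geq4\omega(1+x)+1-x-\frac95
=\frac{11}5+(1-x)(1-2x^2)>\frac{21}{10}>\frac{74}{9y^2}\ .
\]
This completes the proof of (\ref{key}), and with it the proof of (\ref{A}).

\section{Discussion}

The three conclusions of \cite{NO,Od} about brane creation have counterparts
without the spherical ansatz. The round brane is selected by the classical
action, positive quantum energy shrinks the brane, and a large anomaly forbids
its creation.

Competing instantons do exist. In units $l=1$, take the Euclidean
Schwarzschild--de Sitter metric with $g_{\tau\tau}=1-\rho^2-1/(8\rho^2)$, between
the horizon $\rho=\sin(\pi/8)$ and $\rho=\frac12$. Its boundary
${\rm S}_1\times{\rm S}_3$ has $K_{\mu\nu}=h_{\mu\nu}$. Its action is
$\pi^2\sin^3(\pi/8)/G\simeq0.55/G$, against $0.90/G$ for the round brane. Our
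bound shows that every other smooth classical instanton is suppressed as well,
including any with black holes on the brane, whose metrics need not be known.

The classical result concerns real $Z_2$-symmetric instantons. The quantum
results also assume the energy condition, which a general quantum state may
violate. The constant $2\pi^2/3$ is sharp, but we do not claim this for
$\frac1{20}$ or $\frac38$. The true anomaly threshold under (\ref{hyp}) lies
between (\ref{round}) and $\frac38$.

The inequalities (\ref{I}) and (\ref{II}) have direct analogues for other
tensions and for an AdS bulk. We have proved (\ref{key}) only for the tension of
\cite{NO,Od}. It would be interesting to see whether the same method selects the
round brane in the original Brane New World.

\begin{thebibliography}{99}
\bibitem{GS} J. Garriga and M. Sasaki, {\it Brane-world creation and black holes}, hep-th/9912118.
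\bibitem{HHR} S.W. Hawking, T. Hertog and H.S. Reall, Phys. Rev. D62 (2000) 043501, hep-th/0003052.
\bibitem{NOZ} S. Nojiri, S.D. Odintsov and S. Zerbini, Phys. Rev. D62 (2000) 064006, hep-th/0001192.
\bibitem{Str} A. Strominger, {\it The dS/CFT correspondence}, hep-th/0106113.
\bibitem{NO} S. Nojiri and S.D. Odintsov, {\it Quantum cosmology, inflationary brane-world creation and dS/CFT correspondence}, hep-th/0107134.
\bibitem{Od} S.D. Odintsov, {\it Brane New World and dS/CFT correspondence}, talk at GRG11, Tomsk (2002).
\bibitem{Wang} X. Wang, {\it On compact Riemannian manifolds with convex boundary and Ricci curvature bounded from below}, arXiv:1908.03069.
\bibitem{HW} F. Hang and X. Wang, {\it Rigidity theorems for compact manifolds with boundary and positive Ricci curvature}, arXiv:0911.0380.
\bibitem{YZ} Z. Yan and X. Zhu, {\it Nonnegative Ricci curvature and uniformly convex boundary forces compactness}, arXiv:2605.31477.
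\bibitem{counter} J. Sun, L. Wang and T. Wang, arXiv:2608.23063; F. Li and Y. Zhao, arXiv:2608.25391; R. Jiang and L. Sun, arXiv:2609.13079.
\bibitem{Croke} C.B. Croke, Comment. Math. Helv. 59 (1984) 187.
\bibitem{KK} B. Kloeckner and G. Kuperberg, {\it The Cartan--Hadamard conjecture and The Little Prince}, arXiv:1303.3115.
\bibitem{CGW} S. Chen, M. Ghomi and P. Wang, {\it The isoperimetric inequality and CMC hypersurfaces in Cartan--Hadamard manifolds}, arXiv:2609.20517.
\bibitem{BCGS} R. Bartolo, E. Caponio, A.V. Germinario and M. S\'anchez, {\it Convex domains of Finsler and Riemannian manifolds}, arXiv:0911.0360.
\bibitem{Fr} T. Frankel, Ann. of Math. 83 (1966) 68.
\bibitem{HK} E. Heintze and H. Karcher, Ann. Sci. \'Ecole Norm. Sup. 11 (1978) 451.
\end{thebibliography}

\end{document}
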